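\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{notat}[thm]{Notation}
\newtheorem{exs}[thm]{Examples}

\newcommand{\G}{{\mathcal G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lk}{lk}

\title{Gr\"obner bases of ladder ideals via joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorla, Migliore and Nagel used liaison theory to show that minors or
pfaffians of mixed size in a ladder are a Gr\"obner basis, and that
the initial ideal is the Stanley-Reisner ideal of a vertex
decomposable complex. We give one short proof for generic, symmetric
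and skew-symmetric matrices, over any field. The Gr\"obner basis is
obtained by placing the ideal inside a join of ideals generated in
degree at most two. Vertex decomposability follows from an induction
on labellings of the border of the ladder. No earlier result on
determinantal or pfaffian ideals is assumed. We also correct the
assertion that these Gr\"obner bases are always reduced.
\end{abstract}

\maketitle

\section*{Introduction}

A ladder ideal imposes rank conditions on several overlapping regions
of a matrix of indeterminates, and the bound on the rank may change
from one region to the next. Gorla, Migliore and Nagel~\cite{GMN}
considered three families: pfaffian ideals of ladders, symmetric mixed
ladder determinantal ideals, and mixed ladder determinantal ideals
from one- or two-sided ladders. Their main theorem says that the
defining pfaffians or minors are a Gr\"obner basis for every diagonal
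or anti-diagonal term-order (according to the family), that the
initial ideal is squarefree and Cohen-Macaulay, and that its
simplicial complex is vertex decomposable.

The proof in~\cite{GMN} compares Hilbert functions along the
G-biliaisons constructed, family by family, in~\cite{DG},
\cite{Go10} and~\cite{Go07}. These constructions need primality,
Cohen-Macaulayness and height formulas. Except for one-sided ladders of
a generic matrix, they rest in turn on Gr\"obner basis theorems for
minors or pfaffians of a single size. Other approaches to some of
these ideals use geometric vertex decomposition~\cite{KMY,KR}, Knutson
ideals~\cite{DMNSV}, or Kazhdan-Lusztig varieties and subword
complexes~\cite{EFRW}.

The work closest to ours is that of Sturmfels and
Sullivant~\cite{SS}; see also \cite[Section~6]{Co}. They treat minors
or pfaffians of a single size in a full matrix. Their argument views
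the ideal as a secant ideal of an ideal of quadrics, bounds its initial
ideal by a theorem of Simis and Ulrich~\cite{SU}, and concludes with
Dilworth's Theorem. Sullivant~\cite[Section~5]{Su} remarks that
arguments of this kind extend to ladders. We follow their strategy.
What we add, in order to handle mixed sizes, is to join
\emph{different} ideals: the $h$-th one consists of the quadrics,
together with the indeterminates of every region where the generators
have degree at most $h$. Sorting the factors of a monomial by height,
as in Mirsky's proof of the dual of Dilworth's Theorem~\cite{Mi},
distributes them correctly among these ideals. The resulting proof
covers all the families at once. Beyond linear algebra it uses only the
division algorithm and Buchberger's criterion.

One word in the statements of~\cite{GMN} has to be changed. The
Gr\"obner bases are called \emph{reduced} there, and this is false in
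general in each of the three families. In the appendix we give
counterexamples and prove a corrected statement. All other assertions
of \cite[Theorems~2.1, 3.7, 4.7, 5.5 and~5.7]{GMN} are proved here as
they stand.

Section~\ref{joins} contains two lemmas on joins. In
Section~\ref{quadrics} we introduce ladders and treat generators of
degree at most two, from which the general Gr\"obner basis is deduced
in Section~\ref{mixed}. Section~\ref{vd}, on vertex decomposability, is
purely combinatorial. In Section~\ref{families} we check that the
families of~\cite{GMN} fit our definitions.

\section{Joins and Gr\"obner bases}\label{joins}

Let $R$ be a polynomial ring over an arbitrary field $K$, with a
term-order $\sigma$. We write $\ini(f)$ for the leading monomial of
$f$ and $\ini(I)$ for the initial ideal of $I$.

\begin{defn}
Let $\delta:R\to R^{\otimes e}$ be the $K$-algebra map that sends each
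indeterminate $x$ to
$x\otimes1\otimes\dots\otimes1+\dots+1\otimes\dots\otimes1\otimes x$.
The {\bf join} $Q_1*\dots*Q_e$ of ideals $Q_1,\dots,Q_e\subseteq R$ is
the kernel of the induced map
$R\to R/Q_1\otimes_K\dots\otimes_K R/Q_e$.
\end{defn}

The first lemma is a form of the theorem of Simis and Ulrich~\cite{SU};
see also \cite[Theorem~4.1]{SS}.

\begin{lemma}\label{join}
Let $m_1,\dots,m_e$ be pairwise coprime monomials with
$m_h\notin\ini(Q_h)$ for all $h$. Then
$m=m_1\cdots m_e\notin\ini(Q_1*\dots*Q_e)$.
\end{lemma}

\begin{proof}
Let $\lambda_h(f)$ be the coefficient of $m_h$ in the normal form of
$f$ modulo $Q_h$. The linear form $\lambda_h$ is $1$ on $m_h$, and it
vanishes on $Q_h$ and on all monomials smaller than $m_h$. In
particular $\lambda=(\lambda_1\otimes\dots\otimes\lambda_e)\circ\delta$
vanishes on the join.

For a monomial $n$, the element $\delta(n)$ is a combination of tensors
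of monomials $n_1\otimes\dots\otimes n_e$ with $n_1\cdots n_e=n$. Such
a tensor contributes to $\lambda(n)$ only if $n_h\geq m_h$ for all $h$.
Hence $\lambda(n)=0$ for $n<m$, and $\lambda(m)$ is the coefficient of
$m_1\otimes\dots\otimes m_e$ in $\delta(m)$. This coefficient is $1$,
because the $m_h$ are pairwise coprime. So $\lambda(f)\neq0$ whenever
$\ini(f)=m$.
\end{proof}

The second lemma is subadditivity of the rank, over any commutative
ring.

\begin{lemma}\label{rank}
A sum of fewer than $d$ matrices of size $d\times d$, each with
vanishing $2$-minors, has determinant zero. A sum of fewer than $d$
alternating matrices of size $2d\times2d$, each with vanishing
$4$-pfaffians, has pfaffian zero.
\end{lemma}

\begin{proof}
The determinant of $\sum_hM_h$ is a signed sum of products
$\prod_h f_h$, where $f_h$ is a $d_h$-minor of $M_h$ and
$\sum_h d_h=d$. The same holds for the pfaffian, with $f_h$ a
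$2d_h$-pfaffian of $M_h$. In each product some $d_h$ is at least $2$,
and then $f_h=0$ by repeated expansion along a row.
\end{proof}

\section{The simplest case: quadrics and indeterminates}\label{quadrics}

For $p,q\in\ZZ^2$ we write $p\leq q$ if the inequality holds in both
coordinates, and $p\prec q$ if it is strict in both. A {\bf $d$-chain}
is a set $\{p_1\prec\dots\prec p_d\}$, and an {\bf antichain} is a set
containing no $2$-chain. Let $H=\{(i,j)\in\ZZ^2\mid i\leq j\}$ and
$\eps=(1,1)$.

\begin{defn}
A finite set $L\subset H$ is {\bf convex} if it contains every $z\in H$
such that $p\leq z\leq q$ for some $p,q\in L$. Its {\bf border} is
$$\partial L=\{z\in L\mid z\not\prec q\text{ for all }q\in L\}
=\{z\in L\mid z+\eps\notin L\}.$$
For $z\in\partial L$ we let $L_z=\{p\in L\mid p\leq z\}$.
\end{defn}

Let $X=(x_{ij})$ be a symmetric or a skew-symmetric matrix of
indeterminates, with zero diagonal in the second case. Generic matrices
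will appear in Section~\ref{families} as blocks of symmetric ones.

\begin{defn}\label{ladder}
If $X$ is symmetric, the {\bf position} of $x_{ij}=x_{ji}$ is
$(\min\{i,j\},\max\{i,j\})$, and a {\bf ladder} is a convex set of
positions. If $X$ is skew-symmetric, the position of $x_{ij}$, $i<j$,
is $(-i,j)$, and a ladder is a set of positions that contains, with a
point $q$, all positions $p\leq q$. Such a set is convex as well.
\end{defn}

\begin{notat}
Fix a ladder $L$. Let $x_p$ be the indeterminate in position $p$, let
$x_S=\prod_{p\in S}x_p$, and let $R=K[x_p\mid p\in L]$. The support of
a monomial is the set of positions of its factors. For $S\subseteq L$,
let $\G_d(S)$ be the set of $d$-minors (symmetric case) or of
$2d$-pfaffians (skew-symmetric case) of $X$ that come from submatrices
all of whose indeterminates have position in $S$.

In the symmetric case, given a chain
$C=\{(i_1,j_1)\prec\dots\prec(i_d,j_d)\}$ in $L$, let $[C]$ be the minor
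with rows $i_1,\dots,i_d$ and columns $j_1,\dots,j_d$. In the
skew-symmetric case, given
$C=\{(-i_1,j_1)\prec\dots\prec(-i_d,j_d)\}$, let $[C]$ be the pfaffian
on the indices $i_d<\dots<i_1<j_1<\dots<j_d$.
\end{notat}

The positions that occur in $[C]$ are $\leq$ the last point of $C$. In
the symmetric case they are also $\geq$ the first point, since
$(i,j)\mapsto(\min\{i,j\},\max\{i,j\})$ preserves $\leq$. Hence
$[C]\in\G_d(L)$, and $[C]\in\G_d(L_z)$ if $C\subseteq L_z$. From now on
$\sigma$ is a term-order on $R$ such that
\begin{equation}\label{order}
\ini([C])=x_C\quad\text{for every chain }C\subseteq L.
\end{equation}

\begin{lemma}\label{two}
Let $Z$ be a union of sets $L_z$ with $z\in\partial L$, and let
$Q=(\G_2(L))+(x_p\mid p\in Z)$. If the support of a monomial is an
antichain disjoint from $Z$, then the monomial is not in $\ini(Q)$.
\end{lemma}

\begin{proof}
We first recall why the quadrics $[p,q]$, for $p\prec q$ in $L$, are a
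Gr\"obner basis of $(\G_2(L))$. Substitute $x_{ij}\mapsto u_iu_j$ in
the symmetric case and $x_{ij}\mapsto u_iv_j-u_jv_i$ in the
skew-symmetric case. This kills $\G_2(L)$. Consider a monomial
$x_{i_1j_1}\cdots x_{i_dj_d}$ whose support is an antichain. In the
symmetric case its factors can be ordered so that
$$i_1\leq\dots\leq i_d\leq j_d\leq\dots\leq j_1,$$
so it is determined by its image. In the skew-symmetric case, with
$i_a<j_a$, they can be ordered so that
$$i_1\leq\dots\leq i_d\quad\text{and}\quad j_1\leq\dots\leq j_d,$$
so it is determined by $\prod_a u_{i_a}v_{j_a}$. This is the leading
monomial of its image in the lexicographic order with
$u_1>u_2>\dots>v_1>v_2>\cdots$. In both cases these monomials have
linearly independent images. Dividing an element of $(\G_2(L))$ by the
$[p,q]$ leaves a combination of such monomials whose image is zero.
So the remainder is zero.

Now let $P=(x_p\mid p\in Z)$. We claim that $x_px_q\in P$ implies
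$[p,q]\in P$. Indeed, we then have $p\in L_z\subseteq Z$ for some
$z\in\partial L$, and $z\not\prec q$.
\begin{itemize}
\item In the symmetric case write $p=(i,j)$, $q=(k,l)$, $z=(v,w)$, so
that $[p,q]=x_{ij}x_{kl}-x_{il}x_{kj}$. Either $l\leq w$, and
$x_{il}\in P$; or $k\leq v\leq w$, and $x_{kj}\in P$.
\item In the skew-symmetric case write $p=(-b,c)$, $q=(-a,d)$,
$z=(-v,w)$, so that $[p,q]=x_{ad}x_{bc}-x_{ac}x_{bd}+x_{ab}x_{cd}$.
Either $a\geq v$, and $x_{ac},x_{ab}\in P$; or $d\leq w$, and
$x_{bd},x_{cd}\in P$.
\end{itemize}
Thus, for an indeterminate $x\in P$, either $x$ and $\ini([p,q])$ are
coprime, or the S-polynomial of $x$ and $[p,q]$ lies in $P$. In both
cases it reduces to zero. By Buchberger's criterion, the $[p,q]$ and
the indeterminates in $P$ are a Gr\"obner basis of $Q$. None of their
leading monomials divides the given monomial.
\end{proof}

\section{Minors and pfaffians of mixed size}\label{mixed}

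\begin{notat}\label{ideal}
Fix points $z_1,\dots,z_s\in\partial L$ and a vector
$t=(t_1,\dots,t_s)$ of positive integers. Let $L_k=L_{z_k}$, let
$$\G=\G_{t_1}(L_1)\cup\dots\cup\G_{t_s}(L_s),\qquad I=(\G)\subset R,$$
and let $\Delta$ be the simplicial complex of those $F\subseteq L$ such
that, for every $k$, the set $F\cap L_k$ contains no $t_k$-chain.
\end{notat}

\begin{thm}\label{gb}
The set $\G$ is a Gr\"obner basis of $I$, and $\ini(I)$ is the
Stanley-Reisner ideal of $\Delta$.
\end{thm}

\begin{proof}
If $C$ is a $t_k$-chain in $L_k$, then $x_C$ is the leading monomial of
$[C]\in\G$. So it suffices to show that a monomial $m$ with support
$F\in\Delta$ is not in $\ini(I)$. For $h=1,\dots,e=|L|$ let
$$Z_h=\bigcup_{k:\;t_k\leq h}L_k,\qquad
Q_h=(\G_2(L))+(x_p\mid p\in Z_h).$$

We have $I\subseteq Q_1*\dots*Q_e$. Indeed, let $M$ be the submatrix of
$X$ that defines an element of $\G_{t_k}(L_k)$. Its image over
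$R/Q_1\otimes\dots\otimes R/Q_e$ is $M_1+\dots+M_e$, where $M_h$ is the
reduction of $M$ modulo $Q_h$, placed in the $h$-th factor. Each $M_h$
has vanishing $2$-minors (resp.\ $4$-pfaffians), and $M_h=0$ for
$h\geq t_k$. Hence Lemma~\ref{rank} applies.

Let $F_h$ be the set of $p\in F$ such that the longest chain in $F$
with last point $p$ has $h$ elements. The $F_h$ are antichains and
partition $F$. If $p\in F_h\cap L_k$, then the whole chain lies in
$L_k$, so $h<t_k$. Therefore $F_h\cap Z_h=\emptyset$. Write
$m=m_1\cdots m_e$, where $m_h$ has support $F_h$. By Lemma~\ref{two},
$m_h\notin\ini(Q_h)$. By Lemma~\ref{join},
$m\notin\ini(Q_1*\dots*Q_e)\supseteq\ini(I)$.
\end{proof}

\section{Vertex decomposability}\label{vd}

A pure complex $\Gamma$ is {\bf vertex decomposable} if it is a simplex
(possibly $\{\emptyset\}$), or if it has a vertex $y$ whose deletion
$\Gamma-y$ and link $\lk_y(\Gamma)$ are pure and vertex decomposable,
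of dimensions $\dim\Gamma$ and $\dim\Gamma-1$ respectively. This
property passes to cones.

As in~\cite{KMY} and~\cite{GMN}, we decompose at a corner of the
ladder. To obtain purity from the same induction, we record a bound at
every point of the border. There is one such point on each diagonal
that meets $L$, and counting along diagonals also underlies the height
formula in~\cite{Go07}.

\begin{notat}
For a finite set $F\subset\ZZ^2$, let $\rho_F(z)$ be the largest size
of a chain in $\{p\in F\mid p\leq z\}$. Removing the last point of a
chain shows that
\begin{equation}\label{lip}
\rho_F(z)\leq\rho_F(w)\leq\rho_F(z)+1\quad\text{if }z\leq w\leq z+\eps.
\end{equation}
\end{notat}

\begin{defn}
Let $L$ be convex. A function $r:\partial L\to\NN=\{0,1,\dots\}$ is
{\bf admissible} if $r(z)\leq\rho_L(z)$ for all $z\in\partial L$, and
$r(z)\leq r(w)\leq r(z)+1$ whenever $z,w\in\partial L$ and $w-z$ is
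$(1,0)$ or $(0,1)$. We let $|r|=\sum_{z\in\partial L}r(z)$ and
$$\Delta(L,r)=\{F\subseteq L\mid\rho_F(z)\leq r(z)
\text{ for all }z\in\partial L\}.$$
\end{defn}

\begin{prop}\label{border}
If $r$ is admissible, then all facets of $\Delta(L,r)$ have $|r|$
elements, and $\Delta(L,r)$ is vertex decomposable.
\end{prop}

\begin{proof}
We use induction on $|L|$, the case $L=\emptyset$ being clear. Write
$\Gamma=\Delta(L,r)$. Choose $y\in L$ maximal for $\leq$, and let
$$c=r(y),\qquad y'=y-\eps,\qquad L'=L\setminus\{y\},\qquad
N=L\cap\{y-(1,0),\,y-(0,1)\}.$$
The set $L'$ is convex, and its border is obtained from $\partial L$ by
removing $y$ and, if $y'\in L$, adding $y'$. We have
$N\subseteq\partial L$, and the values of $r$ on $N$ lie in
$\{c-1,c\}$. For $a\geq0$ let
$$\Gamma_a=\{F\subseteq L'\mid\rho_F(y')\leq a,\text{ and }
\rho_F(z)\leq r(z)\text{ for all }z\in\partial L\setminus\{y\}\}.$$
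By convexity, each $p\in L'$ with $p\leq y$ is $\leq$ a point of $N$.
So, for $F\subseteq L'$, the conditions at $N$ imply $\rho_F(y)\leq c$.
Adding $y$ to $F$ changes $\rho_F$ on $L$ only at $y$, where the new
value is $\rho_F(y')+1$. Therefore
$$\Gamma-y=\Gamma_c,\qquad\text{and}\qquad
\lk_y(\Gamma)=\Gamma_{c-1}\ \text{ if }c>0.$$

Call $a\geq0$ \emph{good} if $a\leq\rho_L(y')$ and the values of $r$ on
$N$ lie in $\{a,a+1\}$. For good $a$ we claim that
$\Gamma_a=\Delta(L',r')$ with $r'$ admissible and $|r'|=|r|-c+a$. If
$y'\notin L$, then $\rho_L(y')=0$ by convexity, so $a=0$ and we take
for $r'$ the restriction of $r$. If $y'\in L$, we extend this
restriction by $r'(y')=a$. The result is admissible because all points
of $\partial L'$ adjacent to $y'$ belong to $N$. Indeed, if $u$ is
$(1,0)$ or $(0,1)$ and $y'-u\in L$, then $y-u\in L'$ by convexity, so
$y'-u\notin\partial L'$. This proves the claim. By induction, for good
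$a$ the complex $\Gamma_a$ is vertex decomposable, with facets of size
$|r|-c+a$.

If $c=0$, then $0$ is good and $\Gamma=\Gamma_0$. Suppose that $c>0$.
Then $c-1$ is good, since $c\leq\rho_L(y)\leq\rho_L(y')+1$. If $c$ is
good too, the deletion and the link of $y$ are vertex decomposable,
with facets of size $|r|$ and $|r|-1$, and we are done. If $c$ is not
good, then $\rho_L(y')=c-1$, or $r(z)=c-1$ for some $z\in N$. Either
way $\rho_F(y')\leq c-1$ for all $F\in\Gamma_c$. So
$\Gamma_c=\Gamma_{c-1}$, and $\Gamma$ is the cone over $\Gamma_{c-1}$
with apex $y$.
\end{proof}

\begin{thm}\label{vdthm}
The complex $\Delta$ of Notation~\ref{ideal} is pure and vertex
decomposable.
\end{thm}

\begin{proof}
For $z\in\partial L$ let $r(z)=\max_{F\in\Delta}\rho_F(z)$.
By~\eqref{lip}, $r$ is admissible. We have
$\Delta\subseteq\Delta(L,r)$ by the choice of $r$, and
$\Delta(L,r)\subseteq\Delta$ because $r(z_k)<t_k$ for all $k$. Apply
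Proposition~\ref{border}.
\end{proof}

\section{Pfaffian, symmetric and mixed ladder determinantal
ideals}\label{families}

We now recall the families of~\cite{GMN}. A term-order is
{\bf diagonal} (resp.\ {\bf anti-diagonal}) if it selects from each
minor the product of the diagonal (resp.\ anti-diagonal) entries,
whenever that product is nonzero. In each family, $t_1,\dots,t_s$ are
arbitrary positive integers.

\smallskip\noindent
(P) \emph{Pfaffian ideals of ladders}~\cite{DG}. The matrix $X$ is
skew-symmetric, and we are given $a_1\leq\dots\leq a_s$ and
$b_1\leq\dots\leq b_s$ with $a_k<b_k$. The generators are the
$2t_k$-pfaffians with indices in $[a_k,b_k]$, for $k=1,\dots,s$. The
term-order is anti-diagonal.

\smallskip\noindent
(S) \emph{Symmetric mixed ladder determinantal ideals}~\cite{Go10}. The
matrix $X$ is symmetric. The ladder $L$ is the set of positions $(i,j)$
that satisfy a list of conditions of the forms ``$i\leq c$ or
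$j\leq d$'' and ``$i\geq a$ or $j\geq b$''. It is the union of the
regions $L_k=\{(i,j)\in L\mid i\leq v_k,\ j\leq w_k\}$, where
$(v_k,w_k)\in L$, $v_1\leq\dots\leq v_s$ and $w_1\geq\dots\geq w_s$.
The generators are the $t_k$-minors with entries in $L_k$. The
term-order is diagonal.

\smallskip\noindent
(M) \emph{Mixed ladder determinantal ideals}, one- or
two-sided~\cite{Go07}. The matrix $Y=(y_{ij})$ is a generic
$m\times n$ matrix. The ladder is a set of entries that contains a
rectangle as soon as it contains its upper right and lower left
corners. It is the union of the regions cut out of it by $i\leq a_k$,
$j\geq b_k$, where $(a_k,b_k)$ belongs to the ladder,
$a_1\leq\dots\leq a_s$ and $b_1\leq\dots\leq b_s$. The generators are
the $t_k$-minors with entries in the $k$-th region. The term-order is
anti-diagonal.

\begin{thm}\label{main}
In each of the cases {\rm(P)}, {\rm(S)} and {\rm(M)}, over any field,
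the generators are a Gr\"obner basis. The initial ideal is squarefree
and Cohen-Macaulay, and its simplicial complex is vertex decomposable.
\end{thm}

\begin{proof}
We may discard the indeterminates outside the ladder, since they only
add cone points to the complex. We put each case in the form of
Notation~\ref{ideal}.

In case (P) let $z_k=(-a_k,b_k)$, and let $L$ be the set of positions
that are $\leq$ some $z_k$. The square of $[C]$ is a principal minor
whose anti-diagonal has product $\pm x_C^2$, so~\eqref{order} holds.

In case (S) let $z_k=(v_k,w_k)$. Each condition that defines $L$ is
preserved either by decreasing or by increasing a point, so $L$ is
convex. The diagonal of $[C]$ has product $x_C$, so~\eqref{order} holds.

In case (M) regard $Y$, with its columns reversed, as the upper right
block of a symmetric matrix $X$ of size $m+n$, by setting
$y_{ij}=x_{i,m+n+1-j}$. The ladder becomes a convex set $L$, and we let
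$z_k=(a_k,m+n+1-b_k)$. Up to sign, the minors of $X$ with all entries
in $Y$ are exactly the minors of $Y$. Anti-diagonals of $Y$ become
chains, so~\eqref{order} holds.

In all three cases the $z_k$ form an antichain, and every point of $L$
is $\leq$ one of them. Hence $z_k\in\partial L$, and
Theorems~\ref{gb} and~\ref{vdthm} apply. Finally, a pure vertex
decomposable complex is shellable~\cite{PB}, and the Stanley-Reisner
ring of a pure shellable complex is Cohen-Macaulay over every field
\cite[Theorem~5.1.13]{BH}.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item The ideal of maximal minors \cite[Theorem~2.1]{GMN} is a special
case of (M), after reversing the order of the columns.
\item It follows that $R/I$ is Cohen-Macaulay, of dimension $|r|$ for
the function $r$ in the proof of Theorem~\ref{vdthm}.
\item The initial ideals are glicci, since this holds for the
Stanley-Reisner ideal of any vertex decomposable complex
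\cite[Theorem~3.3]{NR}.
\end{enumerate}
\end{rmks}

\appendix

\section{Reduced Gr\"obner bases}

The inductions in~\cite{GMN} establish the Gr\"obner basis property,
but they do not check reducedness. It can fail in each family.

\begin{exs}
\begin{enumerate}
\item In case (P), take the intervals $[1,4]$ and $[3,4]$ with
$t=(2,1)$. The generators are
$x_{14}x_{23}-x_{13}x_{24}+x_{12}x_{34}$ and $x_{34}$. Both are needed,
and the second divides a term of the first.
\item In case (S), take the full $4\times4$ matrix, the points $(2,4)$
and $(4,4)$, and $t=(2,3)$. The monomial $x_{12}x_{33}x_{44}$ is a
minimal generator of the initial ideal. The only element of $\G$ with
this leading monomial is the minor with rows $1,3,4$ and columns
$2,3,4$. It contains the term $x_{13}x_{24}x_{34}$, although
$x_{13}x_{24}\in\ini(I)$.
\item In case (M), take a $2\times3$ matrix, the points $(2,1)$ and
$(2,3)$, and $t=(2,1)$. The generator $y_{13}$ divides the leading
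monomial of the generator $y_{11}y_{23}-y_{13}y_{21}$.
\end{enumerate}
\end{exs}

In the first two examples no subset of the generators is a reduced
Gr\"obner basis. In the third it is enough to omit the redundant
minors. This is always so in case (M); compare~\cite{Go07} and, for
one-sided ladders, \cite{MS}.

\begin{prop}
The polynomials $[C]$, where $C$ runs over the minimal non-faces of
$\Delta$, are a minimal Gr\"obner basis of $I$. Up to signs, this basis
is reduced in case {\rm(M)}, and in case {\rm(P)} when
$t_1=\dots=t_s$.
\end{prop}

\begin{proof}
The first statement follows from Theorem~\ref{gb}. For pfaffians of a
single size, it suffices to note that two distinct ones have no
monomial in common.

In case (M), let $C$ be a minimal non-face, and suppose that a term of
$[C]$ is divisible by $x_D$, where $D$ is a $t_k$-chain in $L_k$. Write
$z_k=(v,w)$. Since $z_k\in\partial L$, either all rows of $[C]$ have
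index at most $v$, or all columns have index at most $w$. Assume the
former; the other case is analogous. The points of $C$ in the $t_k$
columns occupied by $D$ form a $t_k$-chain in $L_k$. By minimality this
chain is $C$. So $|D|=|C|$, the chain $D$ is the diagonal of $[C]$, and
the term is the leading one.
\end{proof}

\end{document}
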